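\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\setlist[enumerate]{font=\normalfont}
\usepackage[hidelinks]{hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\LM}{\mathsf{LM}}
\newcommand{\VOD}{\mathsf{V=OD}}
\newcommand{\G}{\mathcal G}
\newcommand{\Grp}{\mathsf{Grp}}
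\newcommand{\Grpr}{\Grp_{\mathrm r}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}

\title[Labelled generators]{Labelled generators and automorphism groups of models of set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give short direct proofs of the following two theorems of Enayat.
\medskip

\noindent\textbf{Theorem A.} \emph{For each of $\PA$, $\ZFC$, $\ZF+\LM$ and $\ZF+\VOD$, but not for $\ZF$, the automorphism groups of models are exactly the right-orderable groups. For $\ZF+\VOD$, the realizing model can be taken elementarily equivalent to any given model, and its natural numbers, with all their definable relations, can be made an elementary end extension of those of the given model.}
\medskip

\noindent\textbf{Theorem B.} \emph{Every group smaller than a strongly inaccessible $\kappa$ is the automorphism group of a model of $\ZFC$ with Foundation negated that has size $\kappa$ and well-founded part $V_\kappa$.}
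\medskip

\noindent The original proof of Theorem A is a reduction to the Kossak--Schmerl realization theorem for arithmetic. Our argument does not use that theorem. It proves it along the way, with the pigeonhole principle in place of structural Ramsey theory.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

How does one build a model of set theory that has a prescribed group of automorphisms and no others? Following Enayat \cite{E}, let $\G(T)$ be the class of groups isomorphic to $\Aut(\cM)$ for some $\cM\models T$. Let $\Grp$ be the class of all groups, and $\Grpr$ the class of those that carry a right-invariant linear order. As in \cite{E}, the consistency of $\ZF$ is a standing assumption.

For arithmetic, Gaifman \cite{Gaifman} realized the automorphism group of any linear order, by iterating a refinement of the MacDowell--Specker construction \cite{MS} along that order. The complete answer came later. Below, $\PA^*$ is Peano arithmetic in a countable expanded language, with induction for all formulas.

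\begin{theorem}[{Schmerl \cite{Schmerl}; Kossak--Schmerl \cite[Theorem 5.4.4]{KS}}]\label{ks}
If $G\in\Grpr$, then every model of $\PA^*$ has an elementary end extension whose automorphism group is isomorphic to $G$.
\end{theorem}

The known proof controls the types of tuples of generators by means of the Ramsey theorem for ordered structures of Abramson--Harrington \cite{AH} and Ne\v set\v ril--R\"odl \cite{NR}; see \cite[Chapter 5]{KS}.

Right-orderable groups are torsion-free, so the next result shows that $\ZF$ behaves differently from arithmetic.

\begin{theorem}[{Cohen \cite{Cohen}; see also Morris \cite{Morris}}]\label{cohen}
Some model of $\ZF$ has an automorphism of order two.
\end{theorem}

The main theorem of \cite{E} shows that the difference disappears under Choice, and also under the Leibniz--Mycielski axiom $\LM$ of \cite{LM}. The latter says that whenever $x\ne y$, there are a $V_\alpha$ containing $x$ and $y$ and a parameter-free formula $\varphi$ with $V_\alpha\models\varphi(x)\land\neg\varphi(y)$. For $\cM\models\ZF$, let $\cA_{\cM}^+$ be the arithmetic structure on $\omega^{\cM}$, equipped with a predicate for the trace of each parameter-free definable relation of $\cM$.

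\begin{theoremA}[Enayat \cite{E}]\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item $\Grpr=\G(\PA)=\G(\ZF+\VOD)=\G(\ZFC)=\G(\ZF+\LM)\subsetneq\G(\ZF)\subseteq\Grp$.
\item For all $\cM\models\ZF+\VOD$ and $G\in\Grpr$, there are $\cN\equiv\cM$ with $\Aut(\cN)\cong G$ and an elementary end embedding $j:\cA_{\cM}^+\to\cA_{\cN}^+$. Ackermann coding turns $j$ into an elementary end embedding $j_{\mathrm{HF}}:(V_\omega^{\cM},\in^{\cM})\to(V_\omega^{\cN},\in^{\cN})$.
\end{enumerate}
\end{theoremA}

In \cite{E}, Theorem~\ref{ks} is applied to $\cA_{\cM}^+$. A reconstruction theorem then builds a model of set theory around the resulting model of arithmetic, and a transfer theorem identifies the two automorphism groups. We use none of these three results. Our $\cN$ is a single Skolem hull, and the same argument proves Theorem~\ref{ks}.

The idea is to give every instance of a relation a generator of its own. We read each natural number as a pair, and call its first coordinate its \emph{label}. Generators are added in increasing order, and the label of each may be any number already present. We first add generators labelled by the numbers of $\cM$, which forces automorphisms to fix those numbers. We then add a generator $a_g$ for each $g\in G$. Finally, for each edge $(g,gs)$ of the Cayley colour graph of $G$, we add a generator whose label lists $a_g$, $a_{gs}$ and the colour $s$. The type of a generator over its predecessors is determined by its label. Thus only formulas in one distinguished variable have to be decided, and the pigeonhole principle is enough for that.

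Several ingredients are classical. Deciding formulas on a decreasing sequence of definable sets, and iterating along a linear order, are the methods of \cite{MS} and \cite{Gaifman}; we run them for all labels at once. The first block of generators is in the spirit of the rigid end extensions of \cite[Chapter 3]{KS}. Cayley colour graphs have been used to realize groups since Frucht \cite{Frucht}. The passage to the Skolem hull of $\omega^{\cM}$ is taken from \cite{E}, where the approach is traced to a suggestion of Kunen in \cite{AH}. Our contribution is the use of labels that name earlier generators, which removes the need for Ramsey theory.

The second theorem of \cite{E} concerns $\ZFC^{-\mathsf{Found}}$, that is, $\ZFC$ with the negation of Foundation in place of Foundation.

\begin{theoremB}[Enayat \cite{E}]
Let $\kappa$ be strongly inaccessible and let $G$ be a group with $|G|<\kappa$. Then some $\cN\models\ZFC^{-\mathsf{Found}}$ has $|N|=\kappa$, $\Aut(\cN)\cong G$, and externally well-founded part isomorphic to $(V_\kappa,\in)$.
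\end{theoremB}

The proof in \cite{E} represents $G$ by a graph, codes the graph by infinite descending chains, completes the code transfinitely, and shows that the chains can be recovered. Closer to our proof is the work of Daghighi, Golshani, Hamkins and Je\v r\'abek \cite{DGHJ}, who realized every group as the automorphism group of a class universe, using one Quine atom for each group element and one further set for each pair. We use a variant of their code and install it in $V_\kappa$ by a Rieger--Bernays permutation \cite{Bernays,Rieger}. No completion is needed, and the code is recovered by the formula $x\in x$.\footnote{The models built in \cite{E} are also acyclic. Ours are not, and Theorem B does not ask for this.}

The plan is as follows.
\begin{itemize}
\item Section~\ref{sec:prelim} fixes conventions and recalls why the groups in question are right-orderable.
\item Section~\ref{sec:gen} constructs labelled generators.
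\item Section~\ref{sec:real} proves Theorem~\ref{ks} and Theorem A.
\item Section~\ref{sec:nofound} proves Theorem B.
\item Section~\ref{sec:q} records what is left open.
\item Appendix~\ref{sec:inv} proves Theorem~\ref{cohen}. This theorem, which is quoted in \cite{E}, is needed only for the strict inclusion in Theorem A(1). With its proof included, nothing beyond textbook material is assumed.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}\label{subsec:conv}
The metatheory is $\ZFC$. The universe of a structure $\cM$ is $M$, and \emph{definable} means definable without parameters. An \emph{end embedding} is an embedding whose image is closed downward under $<$ or $\in$, as appropriate.

In Sections~\ref{sec:gen} and~\ref{sec:real}, $T$ is a completion of either $\PA^*$ or $\ZF+\VOD$. A \emph{number} of $\cK\models T$ is any element of $\cK$ in the first case, and a natural number of $\cK$ in the second. In both cases $\omega^{\cK}$ is the set of numbers. We use only two properties of $T$.
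\begin{enumerate}[label=(\roman*)]
\item The numbers satisfy $\PA$ with induction for all formulas of the language. In particular, number-valued functions can be defined by recursion.
\item $T$ has definable Skolem functions, given by least witnesses. Hence for $B\subseteq K$, the elements definable from members of $B$ form an elementary submodel $\Sk(B)$ of $\cK$, and every elementary permutation of $B$ extends uniquely to an automorphism of $\Sk(B)$.
\end{enumerate}
By a \emph{definable function} we mean a total one from tuples of numbers to numbers. If $B$ consists of numbers, then each number of $\Sk(B)$ is the value of a definable function at a tuple from $B$.

We code tuples of numbers by Cantor's pairing bijection $\langle\cdot,\cdot\rangle$, so a code is at least as large as its entries. The \emph{label} of a number is given by
\[
\ell(\langle c,k\rangle)=c.
\]

\subsection{Automorphism groups: orderability}
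The two facts in this subsection are known, and we recall their short proofs.

\begin{lemma}[Cohn \cite{Cohn}, Conrad \cite{Conrad}]\label{order}
A group is right-orderable if and only if it is left-orderable. A group that acts faithfully by automorphisms on a linear order is right-orderable.
\end{lemma}
\begin{proof}
Inversion exchanges left-invariant and right-invariant orders. Given a faithful action, well-order the underlying set, and put $g<h$ if $g(x)<h(x)$ at the first $x$ where $g$ and $h$ differ. This linear order is left-invariant.
\end{proof}

\begin{proposition}[{Friedman, see \cite[p.~326]{Cohen}; Enayat \cite{Paris,E}}]\label{faithful}
If $\cM$ is a model of $\PA$, of $\ZFC$ or of $\ZF+\LM$, then $\Aut(\cM)\in\Grpr$.
\end{proposition}
\begin{proof}
For $\PA$, Lemma~\ref{order} applies directly. In the other cases it suffices to show that an automorphism $\sigma$ fixing every ordinal of $\cM$ fixes every $a\in M$.

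Under Choice, $a$ is the image of an ordinal under the Mostowski collapse, computed in $\cM$, of a relation on an ordinal. By Extensionality $\sigma$ fixes that relation, so it fixes $a$.

Under $\LM$, note that $\sigma$ fixes each $V_\alpha^{\cM}$ and each code of a formula. So no formula separates $a$ from $\sigma(a)$ in any $V_\alpha^{\cM}$, and again $\sigma(a)=a$.
\end{proof}

\section{Labelled generators: existence, extension and iteration}\label{sec:gen}

\subsection{Special numbers}
Our generators will lie in the intersection of the following sets. The index $n$ is external: each $X_n$ has its own definition.

\begin{lemma}\label{thin}
There are definable sets of numbers $X_0\supseteq X_1\supseteq\cdots$ such that, with $X_{n,c}=\{x\in X_n:\ell(x)=c\}$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item For each $n$, $T$ proves that $X_{n,c}$ is unbounded for every number $c$.
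\item For each formula $\varphi(x,\bar m)$ there is an $n$ for which $T$ proves: for all numbers $c,\bar m$, the truth value of $\varphi(x,\bar m)$ is the same for all sufficiently large $x\in X_{n,c}$.
\item For each definable function $f(x,m)$ there is an $n$ for which $T$ proves: if $x,y\in X_n$ and $m\le x<y$, then $f(x,m)<y$.
\end{enumerate}
\end{lemma}
\begin{proof}
By pairing we may take $\bar m$ to be a single variable. List the formulas as $\varphi_n(x,m)$ and the definable functions as $f_n(x,m)$. Let $X_0$ consist of all numbers. Given $X_n$ satisfying (a), we define $X_{n+1}$ by reasoning in $T$.

Say that $x$ \emph{follows} a binary string $\rho$ if, for each $m$ below the length of $\rho$, the $m$th entry of $\rho$ is the truth value of $\varphi_n(x,m)$. Call $\rho$ \emph{$c$-frequent} if unboundedly many $x\in X_{n,c}$ follow it. The empty string is $c$-frequent by (a). By the pigeonhole principle, every $c$-frequent string has a $c$-frequent extension by one bit. Choosing the bit $0$ whenever possible, we obtain $c$-frequent strings
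\[
\rho(c,0)\subset\rho(c,1)\subset\cdots,
\]
where $\rho(c,s)$ has length $s$ and is a definable function of $c$ and $s$.

Now define $x_s$ by recursion on $s$. It is the least element of $X_{n,\ell(s)}$ that follows $\rho(\ell(s),s)$ and exceeds both $x_t$ and $f_n(x_t,m)$ for all $t<s$ and $m\le x_t$. Let $X_{n+1}$ be the set of all $x_s$.

The set $X_{n+1,c}=\{x_s:\ell(s)=c\}$ is unbounded, which gives (a). If $\ell(s)=c$ and $s>m$, then the truth value of $\varphi_n(x_s,m)$ is the last entry of $\rho(c,m+1)$, so $X_{n+1}$ witnesses (b) for $\varphi_n$. It witnesses (c) for $f_n$ by construction.
\end{proof}

\begin{definition}
Fix such sets $X_n$. A number in a model of $T$ is \emph{special} if it belongs to every $X_n$. For each formula $\varphi(x,\bar m)$, fix $n_\varphi$ as in Lemma~\ref{thin}(b), and let $\varphi^*(c,\bar m)$ be the formula
\[
\text{``$\varphi(x,\bar m)$ holds for all sufficiently large $x\in X_{n_\varphi,c}$''.}
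\]
\end{definition}

Every automorphism of a model of $T$ permutes the special numbers, preserves their order, and commutes with $\ell$.

\subsection{Extension and iteration}
We first describe the effect of adjoining one special number.

\begin{lemma}[Extension]\label{step}
Suppose $\cK\prec\cW\models T$ and $\cK=\Sk(\omega^{\cK})$. Let $b$ be a special number of $\cW$ that lies above $\omega^{\cK}$ and has label $c\in K$. Put $\cK(b)=\Sk(\omega^{\cK}\cup\{b\})$. Then:
\begin{enumerate}[label=(\alph*)]
\item $\cW\models\varphi(b,\bar m)\leftrightarrow\varphi^*(c,\bar m)$ for all formulas $\varphi$ and all $\bar m$ from $\omega^{\cK}$.
\item Every number in $K(b)\setminus K$ lies above $\omega^{\cK}$.
\item The only special number in $K(b)\setminus K$ is $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{thin}(b), there is $u\in\omega^{\cK}$ such that, in $\cK$, every $x>u$ in $X_{n_\varphi,c}$ satisfies $\varphi(x,\bar m)\leftrightarrow\varphi^*(c,\bar m)$. The same is true in $\cW$, where $b$ is such an $x$.

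(b) Let $y\in K(b)\setminus K$ be a number. Write $y=f(b,m)$ with $f$ definable and $m\in\omega^{\cK}$, and let $\varphi(x,m,v)$ be the formula $f(x,m)\le v$. By (a),
\[
y\le v\iff\cK\models\varphi^*(c,m,v)\qquad(v\in\omega^{\cK}).
\]
If some $v\in\omega^{\cK}$ satisfied the right-hand side, then by induction in $\cK$ there would be a least one, and it would equal $y$. Since $y\notin K$, there is no such $v$.

(c) Keep the notation of (b). We have shown that $\forall v\,\neg\varphi^*(c,m,v)$ holds in $\cK$, hence in $\cW$. By Lemma~\ref{thin}(b), the set
\[
\{x\in X_{n_\varphi,c}:f(x,m)\le v\}
\]
is therefore bounded in $\cW$ for every number $v$. Its least upper bound is $f'(v,\langle c,m\rangle)$ for a definable function $f'$, to which we give the value $0$ at arguments for which no bound exists. When $v=y$ the set contains $b$. Thus
\[
y=f(b,m)\qquad\text{and}\qquad b\le f'(y,\langle c,m\rangle).
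\]
The numbers $m$ and $\langle c,m\rangle$ belong to $K$, so they are below both $b$ and $y$. If $y$ is special, then Lemma~\ref{thin}(c) for $f$ excludes $b<y$, and Lemma~\ref{thin}(c) for $f'$ excludes $y<b$.
\end{proof}

\begin{definition}
Let $\cM\models T$. A \emph{labelled order} over $\cM$ is a linear order $I$ together with an expression $\tau_i$ for each $i\in I$. Each $\tau_i$ is either a constant from $\omega^{\cM}$, or a tuple of variables $\langle x_{j_1},\dots,x_{j_r}\rangle$ such that $j_1,\dots,j_r<i$ and $\tau_{j_1},\dots,\tau_{j_r}$ are constants.

A \emph{symmetry} is an order automorphism $h$ of $I$ such that each $\tau_{h(i)}$ is the result of replacing every $x_j$ by $x_{h(j)}$ in $\tau_i$.
\end{definition}

\begin{proposition}[Iteration]\label{iterate}
Suppose $\cM\models T$ and $\cM=\Sk(\omega^{\cM})$. Given a labelled order $I$ over $\cM$, there are $\cN\succ\cM$ and a strictly increasing family $\bar b=(b_i:i\in I)$ of numbers of $\cN$ such that
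\[
\cN=\Sk(\omega^{\cM}\cup\{b_i:i\in I\}),\qquad \ell(b_i)=\tau_i(\bar b)\quad(i\in I),
\]
and the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\omega^{\cM}$ is an initial segment of $\omega^{\cN}$.
\item The special numbers in $N\setminus M$ are exactly the $b_i$.
\item For each symmetry $h$ there is a unique $\sigma_h\in\Aut(\cN)$ that fixes $\omega^{\cM}$ pointwise and sends each $b_i$ to $b_{h(i)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Call a finite $J\subseteq I$ \emph{closed} if for each $i\in J$ it contains the indices that occur in $\tau_i$. Every finite subset of $I$ lies in a closed one. Add to the elementary diagram of $\cM$ the sentences
\[
b_i\in X_n,\qquad \ell(b_i)=\tau_i(\bar b),\qquad b_i>f(m,b_{j_1},\dots,b_{j_r}),
\]
for all $i\in I$, $n,r<\omega$, $m\in\omega^{\cM}$, $j_1,\dots,j_r<i$ and definable functions $f$. Any finitely many of these involve only the indices in some closed $J$. They can be satisfied in $\cM$ by choosing the $b_i$ for $i\in J$ in increasing order of $i$, using Lemma~\ref{thin}(a). By compactness they all hold in some elementary extension of $\cM$. Let $\cN$ be the hull of $\omega^{\cM}\cup\{b_i:i\in I\}$ in that extension.

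The model $\cN$ is the union of the models $\cN_J=\Sk(\omega^{\cM}\cup\{b_j:j\in J\})$ for closed $J$, and $\cN_\varnothing=\cM$. If $J$ is closed with largest element $i$, then $J'=J\setminus\{i\}$ is closed, and Lemma~\ref{step} applies to $\cN_J=\cN_{J'}(b_i)$. So (a) and (b) follow from Lemma~\ref{step}(b) and (c), by induction on $|J|$.

For (c), we show by induction on $|J|$ that $(b_j)_{j\in J}$ and $(b_{h(j)})_{j\in J}$ have the same type over $\omega^{\cM}$. The set $h[J]$ is closed, with largest element $h(i)$. Let $\bar x=(x_j)_{j\in J'}$ and $m\in\omega^{\cM}$. By Lemma~\ref{step}(a) and the definition of a symmetry, both tuples satisfy
\[
\varphi(x_i,\bar x,m)\leftrightarrow\varphi^*(\tau_i(\bar x),\bar x,m)
\]
for every $\varphi$. They agree on the right-hand side by the induction hypothesis, so they agree on the left-hand side. The prescribed permutation of $\omega^{\cM}\cup\{b_i:i\in I\}$ is thus elementary, and it extends uniquely to an automorphism of $\cN$.
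\end{proof}

\section{MacDowell--Specker meets Cayley}\label{sec:real}

\subsection{The general realization theorem}
When $T$ is a completion of $\PA^*$, the following statement is Theorem~\ref{ks}.

\begin{theorem}\label{general}
Suppose $\cM\models T$, $\cM=\Sk(\omega^{\cM})$ and $G\in\Grpr$. There is $\cN\succ\cM$ such that $\cN=\Sk(\omega^{\cN})$, $\omega^{\cM}$ is an initial segment of $\omega^{\cN}$, and $\Aut(\cN)\cong G$.
\end{theorem}
\begin{proof}
Give $G$ a left-invariant order (Lemma~\ref{order}), and give $G\times G$ the lexicographic order. Fix a cardinal $\lambda$ larger than $|M|$ and $|G|$, and let $U$ be the ordinal interval $[\lambda,\lambda+\lambda)$. Choose numbers $m_\alpha\in\omega^{\cM}$ for $\alpha<\lambda+\lambda$ so that $\{m_\alpha:\alpha\in U\}=\omega^{\cM}$, and choose an injection $s\mapsto\alpha(s)$ of $G$ into $U$.

Apply Proposition~\ref{iterate} to the ordered sum
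\[
I=(\lambda+\lambda)+G+(G\times G).
\]
We call the generators in the three blocks $w_\alpha$, $a_g$ and $e_{g,s}$, and prescribe the labels
\[
\ell(w_\alpha)=m_\alpha,\qquad \ell(a_g)=0,\qquad \ell(e_{g,s})=\langle a_g,a_{gs},w_{\alpha(s)}\rangle.
\]
Each $h\in G$ acts as a symmetry, and so yields an automorphism $\sigma_h$ of $\cN$ that fixes $\omega^{\cM}$ pointwise and satisfies
\[
\sigma_h(w_\alpha)=w_\alpha,\qquad\sigma_h(a_g)=a_{hg},\qquad\sigma_h(e_{g,s})=e_{hg,s}.
\]
By uniqueness, $h\mapsto\sigma_h$ is a homomorphism, and it is clearly injective. It remains to show that every $\sigma\in\Aut(\cN)$ is of this form.

By Proposition~\ref{iterate}(a) and (b), the special numbers of $\cN$ are those of $\cM$, followed by the three blocks of generators. Hence $w_\lambda$ is the least special number with $\lambda$ many special predecessors, and $\sigma$ fixes it. For $\alpha>\lambda$ in $U$, the generator $w_\alpha$ is the least special number above $\{w_\beta:\lambda\le\beta<\alpha\}$. By transfinite induction, $\sigma$ fixes $w_\alpha$ for every $\alpha\in U$. It therefore fixes their labels, that is, it fixes $\omega^{\cM}$ pointwise.

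The special numbers above all these $w_\alpha$ are the $a_g$ and the $e_{g,s}$. Among them, the $a_g$ are those with label $0$. So $\sigma(a_g)=a_{p(g)}$ for some permutation $p$ of $G$, and each $\sigma(e_{g,s})$ is some $e_{g',s'}$. Comparing labels gives
\[
\langle a_{p(g)},a_{p(gs)},w_{\alpha(s)}\rangle=\langle a_{g'},a_{g's'},w_{\alpha(s')}\rangle.
\]
Thus $g'=p(g)$, $s'=s$ and $p(gs)=p(g)s$. Taking $g=1$ shows that $p$ is left multiplication by $h=p(1)$. So $\sigma$ and $\sigma_h$ agree on $\omega^{\cM}$ and on all generators, and $\sigma=\sigma_h$.
\end{proof}

\subsection{Applications to set theory}

\begin{proof}[Proof of Theorem A(2)]
Let $T=\operatorname{Th}(\cM)$ and $\cM_0=\Sk(\omega^{\cM})\prec\cM$. Then $\omega^{\cM_0}=\omega^{\cM}$ and $\cA_{\cM_0}^+=\cA_{\cM}^+$. Theorem~\ref{general} gives $\cN\succ\cM_0$ with $\Aut(\cN)\cong G$ such that the inclusion $j:\cA_{\cM}^+\to\cA_{\cN}^+$ is an end embedding. In particular $\cN\equiv\cM$. Every formula about $\cA_{\cK}^+$ is expressed by a formula about $\cK$, uniformly in $\cK$. Since $\cM_0\prec\cN$, the map $j$ is elementary.

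Ackermann's bijection identifies $(V_\omega,\in)$ with $\omega$ under the relation ``the $u$th binary digit of $v$ is $1$''. This relation is arithmetical, so $j_{\mathrm{HF}}$ is elementary. It implies $u<v$, so $j_{\mathrm{HF}}$ is an end embedding.
\end{proof}

\begin{proof}[Proof of Theorem A(1)]
The theory $\ZF+\VOD$ is consistent, since it holds in $L$. So Theorem~\ref{general} and part (2) give $\Grpr\subseteq\G(\PA)$ and $\Grpr\subseteq\G(\ZF+\VOD)$.

Over $\ZF$, the axiom $\VOD$ implies Choice. It also implies $\LM$ \cite{LM}: the least counterexample $(x,y)$ would be definable, and by Reflection the definition of $x$ would separate $x$ from $y$ in some $V_\alpha$. Hence $\G(\ZF+\VOD)$ is contained in both $\G(\ZFC)$ and $\G(\ZF+\LM)$. Proposition~\ref{faithful} now gives all the equalities.

Finally, the model of $\ZF$ in Theorem~\ref{cohen} has an automorphism group with torsion, and such a group is not right-orderable.
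\end{proof}

\section{Rieger--Bernays meets Cayley}\label{sec:nofound}

This section is independent of the preceding ones. The part of the special numbers is now played by the sets that belong to themselves.

\begin{proof}[Proof of Theorem B]
We may assume that the underlying set of $G$ is an ordinal $\lambda<\kappa$. Fix an infinite cardinal $\theta$ with $\lambda\le\theta<\kappa$. Choose distinct sets $a_g$ and $e_{g,s}$ of rank $\theta$, for $g,s\in G$, and let $D$ be the set of all of them. Put
\[
F(a_g)=\{a_g\},\qquad F(e_{g,s})=\bigl\{e_{g,s},\,a_g,\,\{a_{gs},s\}\bigr\}.
\]
The map $F$ is injective, and its values have rank greater than $\theta$. So there is an involution $\pi$ of $V_\kappa$ that exchanges $d$ with $F(d)$ for each $d\in D$ and moves nothing else. It fixes each ordinal $s<\lambda$, whose rank is below $\theta$. It also fixes each pair $\{a_g,s\}$, which has rank $\theta+1$ and exactly two elements. Define
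\[
\cN=(V_\kappa,E),\qquad x\mathrel{E}y\iff x\in\pi(y).
\]
Then $|N|=\kappa$.

\smallskip\noindent\emph{The axioms.}
Call $\pi(y)$ the \emph{fibre} of $y$. By inaccessibility, the fibres are exactly the subsets of $N$ of size less than $\kappa$, and each occurs once. This gives Extensionality. Each of Pairing, Separation, Replacement, Collection, Union, Power Set and Choice (the existence of transversals) asks for an element with a certain fibre. That fibre can be formed externally and has size less than $\kappa$; here Union uses regularity, and Power Set uses that $\kappa$ is a strong limit. The same applies to Infinity, since the closure of the empty set of $\cN$ under the successor operation of $\cN$ is countable. Foundation fails because $a_g$ has fibre $\{a_g\}$.

\smallskip\noindent\emph{The well-founded part.}
Define $k:V_\kappa\to N$ by the $\in$-recursion $k(x)=\pi(k[x])$, so that $k(x)$ has fibre $k[x]$. By $\in$-induction, $k$ is injective and its values are externally well-founded. Conversely, by $E$-induction, every externally well-founded $y$ has fibre $k[x]$ for some $x\subseteq V_\kappa$ of size less than $\kappa$, and then $y=k(x)$. So $k$ is an isomorphism from $(V_\kappa,\in)$ onto the well-founded part.

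\smallskip\noindent\emph{The automorphisms.}
If $y\notin D$, then either $\pi(y)=y$, or $y=F(d)$ and $\pi(y)=d\in y$. In both cases
\begin{equation}\label{eq:rank}
x\mathrel{E}y\ \Longrightarrow\ \rk(x)<\rk(y)\qquad(y\notin D).
\end{equation}
A bijection $\sigma$ of $N$ is an automorphism if and only if every $y$ satisfies
\begin{equation}\label{eq:aut}
\sigma(y)=\pi(\sigma[\pi(y)]).
\end{equation}
By \eqref{eq:rank} and recursion on rank, every map $D\to N$ has a unique extension $\sigma:N\to N$ satisfying \eqref{eq:aut} for all $y\notin D$. By induction this extension fixes each $s<\lambda$. Consequently it sends $\{a_g,s\}$ to $\{a_{g'},s\}$ whenever it sends $a_g$ to $a_{g'}$.

For $h\in G$, let $\sigma_h$ be the extension of the map $a_g\mapsto a_{hg}$, $e_{g,s}\mapsto e_{hg,s}$. By the definition of $F$, it satisfies \eqref{eq:aut} on $D$ as well. Condition \eqref{eq:aut} is preserved under composition, so uniqueness gives $\sigma_h\sigma_{h'}=\sigma_{hh'}$ and $\sigma_1=\id$. Thus $h\mapsto\sigma_h$ embeds $G$ in $\Aut(\cN)$.

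Now let $\sigma\in\Aut(\cN)$. By \eqref{eq:rank} we have $D=\{x:x\mathrel{E}x\}$, and the $a_g$ are the members of $D$ with a one-element fibre. So $\sigma(a_g)=a_{p(g)}$ for a permutation $p$ of $G$, and each $\sigma(e_{g,s})$ is some $e_{g',s'}$. Comparing fibres gives $g'=p(g)$, $s'=s$ and $p(gs)=p(g)s$. Hence $\sigma$ agrees with $\sigma_{p(1)}$ on $D$, and therefore everywhere.
\end{proof}

\section{Questions}\label{sec:q}

Enayat \cite[Section 6]{E} asks whether $\G(\ZF)=\Grp$, and whether $\G(T)=\Grpr$ for all consistent extensions $T$ of $\ZFC$ or of $\ZF+\LM$. We do not settle either question. Our construction uses $\VOD$ only to form Skolem hulls, which suggests the following approach to the second one.

\medskip\noindent\textbf{Question.} Is there a version of Proposition~\ref{iterate} for completions of $\ZFC$ without definable Skolem functions, in which every automorphism is still determined by its action on the numbers?

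\appendix
\section{Involutions of models of \texorpdfstring{$\ZF$}{ZF}}\label{sec:inv}

We include a proof of Theorem~\ref{cohen} for completeness, and claim no novelty for it. The strategy of forcing over a countable nonstandard model, so that an external symmetry preserves the generic, is Cohen's \cite{Cohen}; see also \cite{HM}.

We use the standard facts on symmetric extensions \cite[Chapter 5]{Jech}. Let $\cM$ be a countable model of $\ZFC$, possibly ill-founded. Fix in $\cM$ a forcing notion, a group $\Gamma$ acting on it by automorphisms, and a normal filter of subgroups of $\Gamma$. Let $H$ be generic over $\cM$. Then the classes $[\dot x]$ of hereditarily symmetric names modulo $H$ form a model $\cN$ of $\ZF$. A formula holds in $\cN$ if and only if some condition in $H$ forces it, in the symmetric forcing relation. Moreover, $p\Vdash\varphi(\dot x_1,\dots,\dot x_r)$ implies $\pi p\Vdash\varphi(\pi\dot x_1,\dots,\pi\dot x_r)$ for all $\pi\in\Gamma$.

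\begin{proof}[Proof of Theorem~\ref{cohen}]
Let $\cM\models\ZFC$ be countable, with a nonstandard natural number $\nu$.

\smallskip\noindent\emph{The forcing.}
Work in $\cM$. A \emph{node} of \emph{level} $n$ is a pair $(n,i)\in\omega\times\omega$. A condition is a finite graph whose vertices are nodes and whose edges join nodes on consecutive levels. Put $q\le p$ if $p$ is an induced subgraph of $q$. Let $\Gamma$ be the group of level-preserving permutations of the nodes that fix level $0$ pointwise. Take the filter generated by the pointwise stabilizers of finite sets of nodes. Put $\dot x_{(0,i)}=\check\imath$, and for $v$ of positive level put
\[
\dot x_v=\{(\dot x_u,p):u\text{ is one level below $v$ and adjacent to $v$ in }p\}.
\]
Since $\pi\dot x_v=\dot x_{\pi v}$, these names are hereditarily symmetric. For distinct $u,v$ on the same level, $\dot x_u\ne\dot x_v$ is forced. This follows by induction on the level, because every condition has an extension with a new node, one level lower, that is adjacent to $u$ and not to $v$.

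\smallskip\noindent\emph{The generic.}
Externally, list the dense sets of $\cM$ as $D_0,D_1,\dots$. For standard $k$ we choose in $\cM$ a condition $p_k$ and an involution $\pi_k\in\Gamma$ such that $\pi_kp_k=p_k$ and $\pi_k$ fixes all nodes of level less than $\nu-k$. Let $p_0$ consist of two nodes $u_0,v_0$ of level $\nu$, and let $\pi_0$ be their transposition.

Given $p_k$ and $\pi_k$, choose $q\le p_k$ in $D_k$. Let $C$ consist of the vertices of $q$ that lie in $p_k$ or have level less than $\nu-k-1$. Let $\pi_{k+1}$ agree with $\pi_k$ on the vertices of $p_k$, exchange each vertex of $q$ outside $C$ with a node of its own on the same level outside $q$, and fix all other nodes. Since $\nu-k-1>0$, we have $\pi_{k+1}\in\Gamma$.

The common vertices of $q$ and $\pi_{k+1}q$ are those in $C$. Two nodes of $C$ on consecutive levels either both lie in $p_k$, or both have level less than $\nu-k$, in which case $\pi_{k+1}$ fixes both. So $q$ and $\pi_{k+1}q$ induce the same graph on $C$. Their union $p_{k+1}$ is therefore a $\pi_{k+1}$-invariant condition extending $q$. The $p_k$ generate a generic filter, and we let $\cN$ be the corresponding symmetric extension.

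\smallskip\noindent\emph{The automorphism.}
Each hereditarily symmetric name $\dot x$ has a support that is finite in $\cM$. By density this support lies in some $p_k$, and all later $\pi_l$ agree with $\pi_k$ on it. So the sequence $\pi_k\dot x$ is eventually constant. Let $\sigma([\dot x])$ be the class of its eventual value.

If $\cN\models\varphi([\dot x_1],\dots,[\dot x_r])$, then $p_k\Vdash\varphi(\dot x_1,\dots,\dot x_r)$ for all large $k$. Since $\pi_kp_k=p_k$, also $p_k\Vdash\varphi(\pi_k\dot x_1,\dots,\pi_k\dot x_r)$. Hence $\sigma$ is well defined and elementary. Each $\pi_k$ is an involution, so $\sigma^2=\id$. Finally, $\sigma([\dot x_{u_0}])=[\dot x_{v_0}]\ne[\dot x_{u_0}]$.
\end{proof}

\end{document}
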